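# A short proof of Ageev's theorem on extending generic actions of abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ageev determined the pairs $H\le G$ of countable abelian groups for which a generic measure-preserving $H$-action extends to a free $G$-action. We give a short proof of the full theorem, using an induced action, a random sequence of characters, and a Hilbert space inequality.

## 1. Introduction

Let $\operatorname{Aut}$ be the Polish group of invertible measure-preserving transformations of a standard atomless probability space $(X,\mu)$, with the weak topology. For a countable group $G$, let $A(G)=\operatorname{Hom}(G,\operatorname{Aut})$ be the Polish space of its actions. A property is *generic*, or *typical*, if it holds on a comeager set.

An abelian group $H$ is *bounded* if $mH=0$ for some $m\ge1$. Two groups are *weakly isomorphic* if each embeds in the other.

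**Theorem (Ageev [1, Theorem 1.2]).** *Let $H$ be a subgroup of a countable abelian group $G$.*

1. *If $H$ is not an infinite bounded group, then a generic $H$-action extends to a free $G$-action.*
2. *If $H$ is infinite and bounded, then a generic $H$-action extends to a free $G$-action if and only if $G$ and $H$ are weakly isomorphic.*

### Previous proofs

The case $n\mathbb Z\le\mathbb Z$ is King's theorem that a generic transformation has roots [11]. De la Rue and de Sam Lazaro simplified its proof [3]. Ageev treated $H=\mathbb Z$ (see [1, §3]).

Melleray [12] proved the theorem for finitely generated $H$. His proof uses King's theorem, two theorems on the centralizer of a generic transformation, and a generalized Kuratowski–Ulam theorem from [13].

The only proof of the full theorem that I know is the one in [1].

### What is new

We keep Ageev's strategy. Extensions come from points of local density of the restriction map, as in [11], and the obstruction comes from a weak closure theorem. What is new is a much shorter proof of each of the three steps that carry the difficulty.

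* **Local density (Lemma 1).** In [1, §§2.1–2.2 and Theorem 4.1], actions are approximated by permutations of intervals, and roots are adjoined one at a time with inductive error estimates. We choose coset representatives that act almost trivially and write down the induced action. One formula then works for every nearby $H$-action, and the only estimate is a triangle inequality.
* **A suitable free action (Lemma 2).** Four separate constructions [1, Examples 3.1 and 5.1–5.3], and the case analysis that selects among them, are replaced by one random choice.
* **Weak closure (Lemma 3).** The proof of [1, Theorem 4.5] uses rates of approximation and Chacon's combinatorial lemma. Only bounded groups are needed here, and for these a short computation with orthogonal projections suffices.

The cases are unified by the condition

$$|nG|=|nH|\quad\text{for all } n\ge1. \tag{$*$}$$

Equivalently, $nG=nH$ whenever $nH$ is finite. We show that, for infinite $H$, a generic $H$-action extends to a free $G$-action exactly when $(*)$ holds. No earlier extension theorem or centralizer theorem is used.

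### Background

Besides basic Pontryagin duality and the isomorphism theorem for standard atomless probability spaces, we use the following standard facts. All are also used in [1].

* **(F1)** For every countable group $G$, the free actions form a dense $G_\delta$ subset of $A(G)$ [7].
* **(F2)** A free ergodic action of a countably infinite abelian group $G$ has a dense conjugacy class in $A(G)$. This is the usual consequence of Rokhlin's lemma [5, Claim 19].
* **(F3)** If $A(G)$ has a dense conjugacy class, then every conjugacy-invariant analytic subset of $A(G)$ is meager or comeager. This is the topological zero-one law [9, 8.46 and 21.6].
* **(F4)** An abelian group that is finitely generated or bounded is a direct sum of cyclic groups [6, §§15, 17].

We ignore null sets and take $X=[0,1]$ with Lebesgue measure. Thus a map into $X$ is also a real-valued function. Norms and inner products are those of real $L^2$. For measure-preserving maps $\theta_n,\pi:Y\to X$ on a probability space $Y$,

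$$\|\theta_n-\pi\|\to0\quad\Longrightarrow\quad\|f\circ\theta_n-f\circ\pi\|\to0\ \text{ for every }f\in L^2(X). \tag{1}$$

This is clear for Lipschitz $f$. It follows for all $f$ because composition with a measure-preserving map is an isometry. Consequently the right-invariant metric

$$d(R,R')=\|R-R'\|$$

induces the weak topology on $\operatorname{Aut}$.

Let $r:A(G)\to A(H)$ be the restriction map. Call $T\in A(G)$ **$H$-dense** if every $T_g$, $g\in G$, lies in the closure of $\{T_h:h\in H\}$. This property is invariant under conjugacy.

## 2. Local density

**Lemma 1.** *If $T\in A(G)$ is $H$-dense and $U$ is a neighborhood of $T$, then $\overline{r(U)}$ is a neighborhood of $r(T)$.*

The idea is visible for square roots. Suppose that a transformation $\tau$ has an odd power $\tau^{2m+1}$ close to the identity. For any transformation $\sigma$, the map

$$(x,0)\mapsto(\sigma^{-m}x,1),\qquad(x,1)\mapsto(\sigma^{m+1}x,0)$$

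is a square root of $\sigma\times\mathrm{id}$. If $\sigma$ is close enough to $\tau^2$, then both $\sigma^{-m}$ and $\sigma^{m+1}$ are close to $\tau$.

*Proof.* We may assume that, for a finite set $E\subseteq G$ and some $\varepsilon>0$,

$$U=\{T'\in A(G):d(T'_g,T_g)<\varepsilon\text{ for all }g\in E\}.$$

Put $\ell(g)=d(T_g,\mathrm{id})$. Right invariance gives $d(T_g,T_{g'})=\ell(g-g')$, so $\ell$ is symmetric and subadditive. Since $T$ is $H$-dense, every coset of $H$ has elements with $\ell$ arbitrarily small.

**Step 1: a cocycle.** Let $L=H+\langle E\rangle$, and let $Q=M/H$ be the torsion subgroup of $L/H$. Since $L/H$ is finitely generated, $Q$ is finite and $L/M$ is free abelian of finite rank. Hence

$$L=M\oplus\mathbb Ze_1\oplus\dots\oplus\mathbb Ze_k$$

with each $e_i$ of infinite order. Define a homomorphism $p:L\to M$ that is the identity on $M$ and sends each $e_i$ to some $h_i\in H$. Choose the $h_i$ with $\ell(h_i-e_i)$ so small that $\ell(p(g)-g)<\varepsilon/3$ for all $g\in E$.

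In each coset $q\in Q$, choose an element $s(q)$ with $\ell(s(q))<\varepsilon/3$. For $g\in L$ and $q\in Q$, put

$$c(g,q)=p(g)+s(q)-s(q+p(g))\ \in H.$$

Directly from this formula:

* $c(g+g',q)=c(g,q+p(g'))+c(g',q)$ for $g,g'\in L$;
* $c(h,q)=h$ for $h\in H$;
* $\ell(c(g,q)-g)<\varepsilon$ for $g\in E$.

The set

$$V=\{S\in A(H):d(S_{c(g,q)},T_g)<\varepsilon\text{ for all }g\in E,\ q\in Q\}$$

is open because $E\times Q$ is finite. It contains $r(T)$ by the third property. Fix $S\in V$. We show that $S\in\overline{r(U)}$.

**Step 2: a $G$-action on a larger space.** Give $Q$ the uniform measure. By the first property,

$$\tilde S_g(x,q)=(S_{c(g,q)}x,\ q+p(g))$$

defines a measure-preserving $L$-action on $Z=X\times Q$. Co-induce it to $G$. That is, let

$$Y=\{y:G\to Z\ :\ y(a+g)=\tilde S_g\,y(a)\text{ for all }a\in G,\ g\in L\},$$

and let $G$ act on $Y$ by $(W_gy)(a)=y(a+g)$.

A transversal of $L$ in $G$ containing $0$ identifies $Y$ with a finite or countable power of $Z$. With the product measure, $Y$ is standard and atomless. Each $W_g$ permutes the coordinates and applies a measure-preserving map to each of them, so it preserves this measure.

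Define the measure-preserving map $\pi:Y\to X$ by $\pi(y)=x$, where $y(0)=(x,q)$. For $g\in L$ we then have $\pi(W_gy)=S_{c(g,q)}x$.

**Step 3: back to $X$.** Cut $X$ into $n$ equal intervals. Choose a measure space isomorphism $\theta_n:Y\to X$ that maps $\pi^{-1}(I)$ onto $I$ for each of these intervals $I$. Then $|\theta_n-\pi|\le1/n$.

Define $T^{(n)}\in A(G)$ by $T^{(n)}_g=\theta_nW_g\theta_n^{-1}$. For $g\in L$ and $R\in\operatorname{Aut}$, applying (1) with $f=R$ gives

$$d(T^{(n)}_g,R)^2=\|\theta_nW_g-R\theta_n\|^2\ \longrightarrow\ \|\pi W_g-R\pi\|^2=\frac1{|Q|}\sum_{q\in Q}d(S_{c(g,q)},R)^2 .$$

For $g\in E$ and $R=T_g$, the limit is less than $\varepsilon^2$, since $S\in V$. So $T^{(n)}\in U$ for all large $n$.

For $g=h\in H$ and $R=S_h$, the limit is $0$, since $c(h,q)=h$. So $r(T^{(n)})\to S$. ∎

Co-induction and the approximation of a factor map by isomorphisms are standard devices; see [10, §10] and their use in [12].

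## 3. Random characters

**Lemma 2.** *If $H$ is infinite and $(*)$ holds, then there is a free $H$-dense action $T\in A(G)$ with $r(T)$ ergodic.*

*Proof.* Write $\mathbb T=\mathbb R/\mathbb Z$. Let $\chi_1,\chi_2,\ldots$ be independent Haar-distributed elements of $\widehat G=\operatorname{Hom}(G,\mathbb T)$, and put

$$\varphi=(\chi_1,\chi_2,\ldots):G\to\mathbb T^{\mathbb N}.$$

A continuous surjective homomorphism of compact groups preserves Haar measure. Applying this to the restriction map $\widehat G\to\widehat D$ for a subgroup $D\le G$, we get

$$\mathbb P(\chi_i|_D=0)=1/|D|,\qquad\text{where }1/\infty=0.$$

In particular $\mathbb P(\chi_i(g)=0)\le1/2$ for $g\ne0$. Hence $\varphi$ is almost surely injective.

A nonzero character of $\mathbb T^{\mathbb N}$ has the form $\psi(t)=a_1t_1+\dots+a_kt_k$, with integers $a_i$ not all zero. Let $n=\gcd(a_1,\dots,a_k)$. Then $\psi\circ\varphi=\sum a_i\chi_i$ has the same distribution as $n\chi_1$, namely Haar measure on $\sum a_i\widehat G=n\widehat G$. Therefore

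$$\mathbb P(\psi\text{ vanishes on }\varphi(H))=\frac1{|nH|}=\frac1{|nG|}=\mathbb P(\psi\text{ vanishes on }\varphi(G)).$$

The second event is contained in the first, so they differ by a null set. There are only countably many $\psi$. We may therefore fix an injective $\varphi$ such that every character vanishing on $\varphi(H)$ also vanishes on $\varphi(G)$. By duality,

$$\varphi(G)\subseteq K:=\overline{\varphi(H)}.$$

The compact metrizable group $K$ is infinite, so its Haar measure is atomless. Let $G$ act on $K$ by $T_gx=x+\varphi(g)$. This action is free because $\varphi$ is injective. Its restriction to $H$ is ergodic because $\varphi(H)$ is dense in $K$. It is $H$-dense because, in addition, translation by $t\in K$ depends continuously on $t$ in the weak topology. Finally, transfer the action to $X$ by an isomorphism. ∎

The existence of such an embedding $\varphi$ also falls under a general theorem of Dikranjan and Shakhmatov [4, Theorem D]. In their language, $(*)$ says that $H$ is Zariski dense in $G$. Baire-generic tuples of characters are used for a related purpose in [13, §2].

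## 4. Weak closure for bounded groups

**Lemma 3.** *Let $H$ be infinite and bounded. For a generic $S\in A(H)$, every $R\in\operatorname{Aut}$ that commutes with $S$ lies in the closure of $\{S_h:h\in H\}$.*

*Proof.* A *tower* for $S$ is a pair $(F,B)$ in which $F\le H$ is a finite subgroup, $\mu(B)>0$, and the sets $S_hB$, $h\in F$, are pairwise disjoint. Its *projection* $P$ is the orthogonal projection onto the span of the indicators of these sets. Let $\mathcal R$ be the set of actions having a sequence of towers whose projections tend strongly to the identity.

**The set $\mathcal R$ is dense.** By (F4), $H=\bigoplus_{i\ge1}C_i$ with each $C_i$ finite and nontrivial. The translation action of $H$ on $\prod_iC_i$ is free and ergodic. It belongs to $\mathcal R$, as shown by the towers

$$F_j=C_1\oplus\dots\oplus C_j,\qquad B_j=\{x:x_1=\dots=x_j=0\}.$$

Since $\mathcal R$ is conjugacy-invariant, it is dense by (F2).

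**The set $\mathcal R$ is $G_\delta$.** Fix a dense sequence $(f_i)$ in $L^2(X)$. Then $\mathcal R=\bigcap_mO_m$, where $O_m$ consists of the actions having a tower with $\|f_i-Pf_i\|<1/m$ for all $i\le m$.

Suppose $(F,B)$ witnesses $S\in O_m$. For another action $S'$, put

$$B'=B\setminus\bigcup_{h\in F\setminus\{0\}}S'_hB.$$

The sets $S'_hB'$, $h\in F$, are pairwise disjoint. As $S'\to S$, their indicators tend in $L^2$ to those of the sets $S_hB$. So $(F,B')$ witnesses $S'\in O_m$ for $S'$ near $S$, and $O_m$ is open.

**Every $S\in\mathcal R$ has the stated property.** Let $R$ commute with $S$. Write $U_Rf=f\circ R$ and $U_hf=f\circ S_h$. For a tower $(F,B)$ with projection $P$,

$$PU_R1_B=\sum_{h\in F}a_hU_h1_B,\qquad a_h=\frac{\mu(R^{-1}B\cap S_h^{-1}B)}{\mu(B)}.$$

Here $a_h\ge0$ and $\sum a_h\le1$.

Since $F$ is a group, $P$ commutes with $U_k$ for each $k\in F$. Hence so does the operator

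$$\Delta=PU_R-\sum_{h\in F}a_hU_h.$$

As $\Delta1_B=0$, it follows that $\Delta$ vanishes on the range of $P$. Also $\|\Delta\|\le2$.

Apply $\Delta$ to the function $u(x)=x$. As functions, $U_Ru=R$ and $U_hu=S_h$. Thus

$$\Big\|R-\sum_{h\in F}a_hS_h\Big\|\le\|U_Ru-PU_Ru\|+\|\Delta u\|\le\|U_Ru-PU_Ru\|+2\|u-Pu\|.$$

The right side tends to $0$ along the towers witnessing $S\in\mathcal R$. So $\sum a_h\langle S_h,R\rangle\to\|R\|^2$. Since $\langle S_h,R\rangle\ge0$ and $\|S_h\|=\|R\|$ for all $h$, we obtain

$$\|R\|^2\le\sup_{h\in H}\langle S_h,R\rangle=\|R\|^2-\tfrac12\inf_{h\in H}d(S_h,R)^2 .$$

Hence the infimum is $0$. ∎

Approximation by convex combinations of elements of the action is a familiar idea from the work of King and Ryzhikov on rank-one systems; see [8] and [2]. The argument is short here because a tower over a finite subgroup has no boundary.

## 5. Weak isomorphism

**Lemma 4.** *If $H$ is bounded, then $(*)$ holds if and only if $G$ and $H$ are weakly isomorphic.*

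*Proof.* If $G$ embeds in $H$, then $|nG|\le|nH|\le|nG|$ for all $n$.

Conversely, assume $(*)$. We must embed $G$ in $H$. Choose $m\ge1$ with $mH=0$, so that $mG=0$ too. Let $p$ be a prime, and let $m'$ be the largest divisor of $m$ prime to $p$. The $p$-primary components of $G$ and $H$ are $m'G$ and $m'H$, and these again satisfy $(*)$. So we may assume that $G$ and $H$ are $p$-groups.

Let $k\ge0$ be least such that $p^kH$ is finite. By $(*)$, $p^kG=p^kH$. If $k=0$ we are done. Otherwise, decompose both groups into cyclic summands by (F4), and write

$$G=G'\oplus G'',\qquad H=H'\oplus H'',$$

where $G'$ and $H'$ collect the summands of order greater than $p^k$.

For $j\ge1$, the number of summands of order $p^{k+j}$ in either group equals the number of summands of order $p^j$ in the finite group $p^kG=p^kH$. So $G'$ and $H'$ are finite and isomorphic.

Since $p^{k-1}H$ is infinite, $H''$ has infinitely many summands of order exactly $p^k$. The group $G''$ is a countable direct sum of cyclic groups of order dividing $p^k$, so it embeds in $H''$. ∎

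## 6. Proof of the theorem

**Finite $H$.** A free $H$-action has a fundamental domain of measure $1/|H|$, namely the set of points of $[0,1]$ that are least in their orbits. An isomorphism between two such domains extends equivariantly, so all free $H$-actions are conjugate. One of them is the restriction of a free $G$-action, and hence all of them are. They are generic by (F1).

**For infinite $H$, condition $(*)$ is sufficient.** Take $T$ from Lemma 2. Its conjugates are $H$-dense, and by (F2) they are dense in $A(G)$. By Lemma 1, $\overline{r(U)}$ therefore has nonempty interior for every nonempty open $U\subseteq A(G)$.

It follows that if $N\subseteq A(H)$ is closed and nowhere dense, then the closed set $r^{-1}(N)$ has empty interior. So preimages of meager sets under $r$ are meager.

Let $\mathcal F$ be the dense $G_\delta$ set of free $G$-actions. Since $\mathcal F\subseteq r^{-1}(r(\mathcal F))$, the set $r(\mathcal F)$ is not meager. It is analytic and conjugacy-invariant. By (F2), $r(T)$ has a dense conjugacy class in $A(H)$. Thus $r(\mathcal F)$ is comeager by (F3).

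If $H$ is unbounded, then every $nH$ is infinite, so $(*)$ holds. This proves part 1. By Lemma 4, it also proves the "if" direction of part 2.

**For infinite bounded $H$, condition $(*)$ is necessary.** Suppose that a generic $H$-action extends to a free $G$-action. Then some $S$ with the property in Lemma 3 extends to a free action $T\in A(G)$.

Suppose $nH$ is finite, and let $g\in G$. Since $T_g$ commutes with $S$, there are $h_j\in H$ with $T_{h_j}\to T_g$. Then $T_{nh_j}\to T_{ng}$. This sequence takes only finitely many values, so $T_{ng}=T_{nh}$ for some $h\in H$. Freeness gives $ng=nh$.

Thus $nG=nH$ whenever $nH$ is finite, which is $(*)$. By Lemma 4, $G$ and $H$ are weakly isomorphic. ∎
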